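\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diam}{diam}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{\bf A short proof of the fundamental gap conjecture\\ via a four-point maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the Dirichlet Schr\"odinger operator $-\Delta+V$ on a bounded convex domain of diameter $D$. Andrews and Clutterbuck showed that its spectral gap is at least that of the one-dimensional operator whose potential is a modulus of convexity of $V$. For convex $V$ this gives the conjectured bound $3\pi^2/D^2$. The hard part of their theorem is a sharp log-concavity estimate for the ground state. We obtain this estimate, for an arbitrary modulus, from the first and second derivative tests at one maximum point of a function of four collinear points. The proof uses no heat flow, stochastic calculus, barrier construction or boundary Hessian estimate.
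\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$ be a bounded convex open set of diameter $D$, and let $V\in C(\Omega)$ be bounded below. We realize $-\Delta+V$ with Dirichlet boundary condition as the Friedrichs extension from $C_c^\infty(\Omega)$. Its eigenvalues are denoted by $\lambda_0<\lambda_1\le\cdots$, and $\phi_0,\phi_1,\dots$ are corresponding orthonormal eigenfunctions. The ground state $\phi_0$ is taken positive; it is of class $C^1$ in $\Omega$. For an even function $\tilde V\in C([-D/2,D/2])$, the symbols $\tilde\lambda_i$ and $\tilde\phi_i$ refer in the same way to the Dirichlet problem for $-\frac{d^2}{dt^2}+\tilde V$ on $[-D/2,D/2]$.

The fundamental gap conjecture \cite{vdB,Yau,AB} is the statement that
\begin{equation}\label{conj}
\lambda_1-\lambda_0\ge \frac{3\pi^2}{D^2}\qquad\text{whenever $V$ is convex.}
\end{equation}
Andrews and Clutterbuck \cite{AC} deduced it from a comparison theorem, whose hypothesis we write in integrated form. For a function $f$ on $\Omega$ and an even function $\tilde f$ on $(-D/2,D/2)$, put
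\[
[f,\tilde f](c,e,r)=f(c+re)+f(c-re)-2\tilde f(r),\qquad |e|=1,\quad c\pm re\in\Omega .
\]
This expression is even in $r$. We call $\tilde f$ a \emph{modulus of convexity} of $f$ if it is nondecreasing in $r\ge0$ for all $c$ and $e$, and a \emph{modulus of concavity} if it is nonincreasing. For $C^1$ functions, differentiation in $r$ recovers the definition in \cite{AC}: $\tilde V$ is a modulus of convexity of $V$ exactly when
\begin{equation}\label{modV}
\Big\langle\nabla V(x)-\nabla V(y),\frac{x-y}{|x-y|}\Big\rangle\ge 2\tilde V'\Big(\frac{|x-y|}{2}\Big),\qquad x\ne y .
\end{equation}
If $\tilde V$ is a modulus of convexity of $V$,\footnote{The lower bound on $V$ is then automatic. Fix $x_0\in\Omega$. We have $V(x)\ge 2V(\frac{x+x_0}{2})-V(x_0)-4\max|\tilde V|$, and the midpoints $\frac{x+x_0}2$ stay in a compact subset of $\Omega$.} their results \cite[Theorems 1.5 and 1.3]{AC} are the log-concavity estimate
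\begin{equation}\label{logc}
\Big\langle\nabla\log\phi_0(x)-\nabla\log\phi_0(y),\frac{x-y}{|x-y|}\Big\rangle\le 2(\log\tilde\phi_0)'\Big(\frac{|x-y|}{2}\Big),\qquad x\ne y,
\end{equation}
and the spectral gap comparison
\begin{equation}\label{gap}
\lambda_1-\lambda_0\ge\tilde\lambda_1-\tilde\lambda_0 .
\end{equation}

Our aim is a short proof of \eqref{logc} and \eqref{gap} in the generality just described. In the earlier proofs known to us, most of the work goes into \eqref{logc}. Andrews and Clutterbuck use a parabolic maximum principle, long-time asymptotics, and barriers built with the Pr\"ufer transformation. He \cite{He} keeps the heat flow and constructs a special initial datum. Gong, Li and Luo \cite{GLL} replace the maximum principle by reflection coupling; for a general modulus they still need the flow, the initial datum and the barriers. Cho, Wei and Yang \cite{CWY} give a coupling proof without the flow, which also applies on spheres. The closest predecessor of our argument is Ni's elliptic proof \cite{Ni}. Its maximum principle requires $(\log\tilde\phi_0)''<0$, which fails for general $\tilde V$. The elliptic variant of Chen and Yu \cite{CY} assumes that $\tilde V$ is convex. The variational approach of Amato, Bucur and Fragal\`a \cite{ABF} takes \eqref{logc} as an input.

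These proofs of \eqref{logc} work with its left-hand side, and hence with the equation for $\nabla\log\phi_0$ or its parabolic analogue. We instead compare the values of $[\log\phi_0,\log\tilde\phi_0]$ at two radii. The equation is then used without being differentiated, no sign condition arises, and the boundary is dealt with in a few lines. This is a four-point form of Korevaar's concavity maximum principle \cite{Kor}, which gives the Brascamp--Lieb theorem \cite{BL} that $\phi_0$ is log-concave for convex $V$ (see also \cite{CS}). We combine it with the mirror-symmetric second variation used in \cite{AC}. We have not found this combination in the literature. The passage from \eqref{logc} to \eqref{gap} is not new: it is Ni's elliptic version of the argument in \cite{AC}, slightly rearranged, and it is applied to the quotient $\phi_1/\phi_0$ as in \cite{SWYY}. Working in a domain of diameter less than $D$ corresponds to Ni's device of enlarging the model interval.

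The paper is arranged as follows. For smooth data, Subsection \ref{sec-gap} derives \eqref{gap} from \eqref{logc}, and Subsection \ref{sec-logc} proves \eqref{logc}. Subsection \ref{sec-general} removes the smoothness assumptions and contains the main theorem. Section \ref{sec-conj} specializes it to \eqref{conj}. Two routine lemmas are proved in the appendix. Only textbook facts are quoted: elliptic regularity, Hopf's lemma, the min-max principle, positivity and simplicity of the ground state, and Sturm's oscillation theorem.

\section{Four-point proof of the spectral gap comparison theorem}

Fix $D>0$ and an even function $\tilde V\in C([-D/2,D/2])$. We call a pair $(\Omega,V)$ \emph{regular} if the following two conditions hold.
\begin{itemize}
\item[(R1)] $\Omega=\{\rho>0\}\neq\emptyset$ for a strictly concave $\rho\in C^\infty(\R^n)$, and $d:=\diam\Omega<D$.
\item[(R2)] $V\in C^\infty(\bar\Omega)$, and $[V,\tilde V](c,e,r)$ is strictly increasing in $r\ge0$.
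\end{itemize}
The pair is assumed regular in Subsections \ref{sec-gap} and \ref{sec-logc}. Strict concavity gives
\begin{equation}\label{inward}
\ip{\nabla\rho(x)}{y-x}>\rho(y)\ge0\qquad\text{for } x\in\partial\Omega,\ y\in\bar\Omega\setminus\{x\}.
\end{equation}
In particular $\partial\Omega$ is smooth and $\nabla\rho$ is a nonzero inward normal. Set
\[
u=\log\phi_0,\quad \tilde u=\log\tilde\phi_0,\quad v=\frac{\phi_1}{\phi_0},\quad \Psi=\frac{\tilde\phi_1}{\tilde\phi_0},\quad
\gamma=\lambda_1-\lambda_0,\quad\tilde\gamma=\tilde\lambda_1-\tilde\lambda_0 .
\]
The function $\tilde u$ is even, and $\tilde u,\Psi\in C^2([-d/2,d/2])$ because $d<D$. The eigenvalue equations become
\begin{align}
\Delta u+|\nabla u|^2&=V-\lambda_0, & \tilde u''+(\tilde u')^2&=\tilde V-\tilde\lambda_0,\label{equ}\\
\Delta v+2\ip{\nabla u}{\nabla v}&=-\gamma v, & \Psi''+2\tilde u'\Psi'&=-\tilde\gamma\Psi.\label{eqv}
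\end{align}
All we need to know about the eigenfunctions at the boundary is the standard fact (Lemma \ref{lem-bdry}) that
\begin{equation}\label{bdry}
u-\log\rho\in C^\infty(\bar\Omega),\qquad v\in C^\infty(\bar\Omega),\qquad \ip{\nabla v}{\nabla\rho}=0\ \text{ on }\partial\Omega .
\end{equation}
Finally, for a fixed unit vector $e$, let $\Delta^\perp$ be the Laplacian in the variable $c$ along the directions orthogonal to $e$ (zero if $n=1$). For any $C^2$ function $f$,
\begin{equation}\label{mirror}
(\Delta^\perp+\partial_r^2)\,f(c\pm re)=(\Delta f)(c\pm re).
\end{equation}

\subsection{From log-concavity to the spectral gap}\label{sec-gap}

We start with a familiar property of the one-dimensional model; compare \cite[Lemma 2.1]{GLL}.

\begin{lemma}\label{lem-psi}
For a suitable choice of the sign of $\tilde\phi_1$, we have $\Psi(0)=0$ and $\Psi'>0$ on $[0,D/2)$.
\end{lemma}

\begin{proof}
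By Sturm's theorem, $\tilde\phi_1$ has exactly one interior zero. Since $\tilde\lambda_1$ is simple and $\tilde V$ is even, this zero is at the origin. Take $\tilde\phi_1>0$ on $(0,D/2)$. The Wronskian $\tilde\phi_0^2\Psi'=\tilde\phi_0\tilde\phi_1'-\tilde\phi_1\tilde\phi_0'$ vanishes at $D/2$, and its derivative $-\tilde\gamma\tilde\phi_0\tilde\phi_1$ is negative on $(0,D/2)$. It is therefore positive on $[0,D/2)$.
\end{proof}

\begin{proposition}[Gap comparison for regular pairs]\label{prop-gap}
If $(\Omega,V)$ is regular and \eqref{logc} holds, then $\gamma\ge\tilde\gamma$.
\end{proposition}

\begin{proof}
The function $v$ is Lipschitz and nonconstant, and $\Psi(r)\ge r\min_{[0,d/2]}\Psi'$ on $[0,d/2]$. Hence
\[
A=\sup_{x\ne y}\frac{v(x)-v(y)}{2\Psi(|x-y|/2)}
\]
is finite and positive. For $0<a<A$, the function
\[
G(x,y)=v(x)-v(y)-2a\Psi(|x-y|/2)
\]
has a positive maximum on $\bar\Omega\times\bar\Omega$. Write a maximum point as $x=c+re$, $y=c-re$, with $|e|=1$ and $r>0$. If $x\in\partial\Omega$, then \eqref{bdry} and \eqref{inward} give
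\[
\ip{\nabla_xG}{\nabla\rho(x)}=-a\Psi'(r)\ip{e}{\nabla\rho(x)}>0,
\]
so $G$ increases when $x$ moves inward. This is impossible, and $y\in\partial\Omega$ is excluded in the same way. The derivative tests and \eqref{mirror} now yield
\[
\nabla v(x)=\nabla v(y)=a\Psi'(r)e,\qquad \Delta v(x)-\Delta v(y)\le 2a\Psi''(r).
\]
By \eqref{eqv} and \eqref{logc},
\begin{align*}
-\gamma\,(v(x)-v(y))&=\Delta v(x)-\Delta v(y)+2a\Psi'(r)\ip{\nabla u(x)-\nabla u(y)}{e}\\
&\le 2a\big(\Psi''+2\tilde u'\Psi'\big)(r)=-2a\tilde\gamma\Psi(r).
\end{align*}
Since $v(x)-v(y)\le2A\Psi(r)$, it follows that $a\tilde\gamma\le A\gamma$. Let $a\uparrow A$.
\end{proof}

\subsection{The log-concavity estimate}\label{sec-logc}

Consider the four-point function
\[
Z(c,e,r,s)=[u,\tilde u](c,e,r)-[u,\tilde u](c,e,s),\qquad |e|=1,\quad |s|\le r,\quad c\pm re\in\Omega .
\]
The inequality $Z\le0$ says that $\tilde u$ is a modulus of concavity of $u$, which is \eqref{logc}. Negative values of $s$ are allowed so that $s=0$ is an interior value of the parameter.

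\begin{lemma}\label{lem-max}
If $\sup Z>0$, then the supremum is attained at a point with $|s|<r$.
\end{lemma}

\begin{proof}
The function $r\mapsto\log\rho(c+re)+\log\rho(c-re)$ is even and concave, so it is nonincreasing for $r\ge0$. Moreover, $u-\log\rho$ is Lipschitz on $\bar\Omega$ by \eqref{bdry}, and $\tilde u$ is Lipschitz on $[-d/2,d/2]$. Hence there is a constant $K$ with
\[
Z\le K(r-|s|).
\]
So $\sup Z$ is finite, and a maximizing sequence has a subsequence converging to some $(c,e,r,s)$ with $|s|<r$ and $c\pm re\in\bar\Omega$. The inner points $c\pm se$ lie in $\Omega$, because $\rho$ is strictly concave. The outer points $c\pm re$ then lie in $\Omega$ as well: otherwise $Z$ would tend to $-\infty$ along the subsequence, as $u$ is bounded above and tends to $-\infty$ at $\partial\Omega$. By continuity, $(c,e,r,s)$ is a maximum point.
\end{proof}

\begin{proposition}[Log-concavity for regular pairs]\label{prop-logc}
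If $(\Omega,V)$ is regular, then $Z\le0$. Thus \eqref{logc} holds.
\end{proposition}

\begin{proof}
Suppose not, and let $(c,e,r,s)$ be the maximum point given by Lemma \ref{lem-max}. All four variables can be varied freely there, with $e$ on the unit sphere. We omit $c$ and $e$ from the brackets.

By \eqref{mirror}, the second derivative test $(\Delta^\perp+\partial_r^2+\partial_s^2)Z\le0$ reads
\begin{equation}\label{second}
[\Delta u,\tilde u''](r)\le[\Delta u,\tilde u''](s).
\end{equation}
For the first derivative test, define vectors $p,q,P,Q$ by
\[
\nabla u(c\pm re)=p\pm q,\qquad \nabla u(c\pm se)=P\pm Q,
\]
and let $\perp$ denote the component orthogonal to $e$. Varying $c$, $r$, $s$ and $e$ in turn gives
\[
p=P,\qquad \ip{q}{e}=\tilde u'(r),\qquad \ip{Q}{e}=\tilde u'(s),\qquad r\,q^\perp=s\,Q^\perp .
\]
Since $|s|<r$, the last identity implies $|q^\perp|\le|Q^\perp|$. By the parallelogram law,
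\begin{equation}\label{first}
\big[|\nabla u|^2,(\tilde u')^2\big](r)=2|p|^2+2|q^\perp|^2\le 2|P|^2+2|Q^\perp|^2=\big[|\nabla u|^2,(\tilde u')^2\big](s).
\end{equation}
Add \eqref{second} and \eqref{first} and use \eqref{equ}. The eigenvalues cancel, leaving
\[
[V,\tilde V](r)\le[V,\tilde V](s).
\]
As $|s|<r$, this contradicts (R2).
\end{proof}

\begin{remark}
For $s=0$ and with $\tilde u$ omitted, $Z$ is the midpoint case of Korevaar's concavity function. The two-point proofs work with the derivative $\partial_r[u,\tilde u]$. The differential inequality for that quantity has a zeroth-order term with coefficient $2\tilde u''$, and $\tilde u''(0)=\tilde V(0)-\tilde\lambda_0$ is positive when $\tilde V$ is a deep double well. This is why a sign condition appears in \cite{Ni}. No such term occurs for $Z$, since \eqref{equ} contains only derivatives of $u$ and $\tilde u$.
\end{remark}

\subsection{General convex domains and continuous potentials}\label{sec-general}

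An approximation now gives the main result. It covers in particular smooth strictly convex domains with $V\in C^1(\Omega)$ and $\tilde V\in C^1([0,D/2])$ satisfying \eqref{modV}, where $\tilde V$ is extended evenly.

\begin{theorem}[Log-concavity and spectral gap comparison]\label{main}
Let $\Omega\subset\R^n$ be a bounded convex open set of diameter $D$. Suppose that the even function $\tilde V\in C([-D/2,D/2])$ is a modulus of convexity of $V\in C(\Omega)$. Then $\log\tilde\phi_0$ is a modulus of concavity of $\log\phi_0$, that is, \eqref{logc} holds, and
\[
\lambda_1-\lambda_0\ge\tilde\lambda_1-\tilde\lambda_0 .
\]
\end{theorem}

\begin{proof}
Take the regular pairs $(\Omega_k,V_k)$ of Lemma \ref{lem-approx}, with eigenvalues $\lambda_i^k$ and ground states $\phi^k_0$. Propositions \ref{prop-logc} and \ref{prop-gap} give $\lambda_1^k-\lambda_0^k\ge\tilde\lambda_1-\tilde\lambda_0$, and \eqref{gap} follows as $k\to\infty$. Proposition \ref{prop-logc} also gives
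\[
\frac{\phi^k_0(c+re)\,\phi^k_0(c-re)}{\tilde\phi_0(r)^2}\le\frac{\phi^k_0(c+se)\,\phi^k_0(c-se)}{\tilde\phi_0(s)^2},
\qquad 0\le s\le r,\quad c\pm re\in\Omega_k .
\]
Along a subsequence, $\phi_0^k\to\phi_0$ almost everywhere. For fixed $e,r,s$, the same inequality therefore holds for $\phi_0$ at almost every $c$ with $c\pm re\in\Omega$, and by continuity at every such $c$. Taking logarithms proves the first assertion.
\end{proof}

\section{The fundamental gap conjecture}\label{sec-conj}

The original conjecture is the case $\tilde V=0$.

\begin{corollary}
Let $\Omega\subset\R^n$ be a bounded convex open set of diameter $D$, and let $V:\Omega\to\R$ be convex. Then $\lambda_1-\lambda_0\ge3\pi^2/D^2$, and for all $x\neq y$ in $\Omega$,
\[
\Big\langle\nabla\log\phi_0(x)-\nabla\log\phi_0(y),\frac{x-y}{|x-y|}\Big\rangle\le-\frac{2\pi}{D}\tan\Big(\frac{\pi|x-y|}{2D}\Big).
\]
\end{corollary}

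\begin{proof}
The potential $V$ is continuous. The function $r\mapsto V(c+re)+V(c-re)$ is even and convex, hence nondecreasing for $r\ge0$. So Theorem \ref{main} applies with $\tilde V=0$. In this case $\tilde\lambda_i=(i+1)^2\pi^2/D^2$, and $\tilde\phi_0(t)$ is a multiple of $\cos(\pi t/D)$.
\end{proof}

\appendix
\section{Two auxiliary results}

The first lemma is classical; compare \cite{SWYY}.

\begin{lemma}\label{lem-bdry}
Every regular pair satisfies \eqref{bdry}.
\end{lemma}

\begin{proof}
Since $\partial\Omega$ and $V$ are smooth, $\phi_i\in C^\infty(\bar\Omega)$ by elliptic regularity \cite[Theorem 8.13]{GT}, and $\nabla\phi_0\ne0$ on $\partial\Omega$ by Hopf's lemma \cite[Lemma 3.4]{GT}. Near a boundary point choose coordinates $(z,t)$ with $t=\rho$. Then
\[
\phi_i(z,t)=t\int_0^1(\partial_t\phi_i)(z,\theta t)\,d\theta .
\]
Thus $\phi_i/\rho\in C^\infty(\bar\Omega)$, and $\phi_0/\rho>0$ on $\bar\Omega$. It follows that $h=u-\log\rho$ and $v$ belong to $C^\infty(\bar\Omega)$. Multiplying the first equation of \eqref{eqv} by $\rho$ gives
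\[
2\ip{\nabla\rho}{\nabla v}=-\rho\,\big(\Delta v+2\ip{\nabla h}{\nabla v}+\gamma v\big),
\]
and the right-hand side vanishes on $\partial\Omega$.
\end{proof}

The second lemma reduces the general case to the regular one.

\begin{lemma}\label{lem-approx}
Under the hypotheses of Theorem \ref{main}, there are regular pairs $(\Omega_k,V_k)$ with the following properties. We have $\bar\Omega_k\subset\Omega$, and each compact subset of $\Omega$ lies in $\Omega_k$ for all large $k$. The eigenvalues $\lambda_i^k$ converge to $\lambda_i$. The normalized ground states $\phi_0^k$, extended by zero, converge to $\phi_0$ in $L^2(\Omega)$.
\end{lemma}

\begin{proof}
Assume that $0\in\Omega$, and let $g$ be the Minkowski functional of $\Omega$. It is convex on $\R^n$, and $\Omega=\{g<1\}$. Let $\eta_\delta$ be a smooth even probability density supported in the ball of radius $\delta$. For large $k$ put
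\[
\rho_k=1-\frac1k-g*\eta_{1/k}-\frac{|x|^2}{k},\qquad \Omega_k=\{\rho_k>0\}.
\]
Then $\rho_k$ is smooth and strictly concave. Jensen's inequality gives $g*\eta_{1/k}\ge g$, so $\Omega_k\subset(1-\frac1k)\Omega$. Since $\rho_k\to1-g$ uniformly on $\bar\Omega$, each compact subset of $\Omega$ eventually lies in $\Omega_k$. In particular (R1) holds.

Choose $0<\delta_k<\operatorname{dist}(\bar\Omega_k,\partial\Omega)$ so small that $|V*\eta_{\delta_k}-V|\le1/k$ on $\bar\Omega_k$, and set $V_k=V*\eta_{\delta_k}+|x|^2/k$. Then $\varepsilon_k:=\sup_{\Omega_k}|V_k-V|$ tends to $0$. Condition (R2) holds because
\[
[V_k,\tilde V](c,e,r)=\int[V,\tilde V](c-z,e,r)\,\eta_{\delta_k}(z)\,dz+\frac2k\big(|c|^2+r^2\big).
\]

Write $\mathcal E(f)=\int_\Omega(|\nabla f|^2+Vf^2)$. By the min-max principle, $\lambda_i$ is the infimum of $\max\{\mathcal E(f):f\in E,\ \|f\|_2=1\}$ over all $(i+1)$-dimensional subspaces $E\subset C_c^\infty(\Omega)$. Since $\Omega_k\subset\Omega$, we get $\lambda_i^k\ge\lambda_i-\varepsilon_k$. Since each $E$ lies in $C_c^\infty(\Omega_k)$ for large $k$, we get $\limsup_k\lambda_i^k\le\lambda_i$. Hence $\lambda_i^k\to\lambda_i$.

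Finally, let $b_k=\int_\Omega\phi_0^k\phi_0\in(0,1]$. Expanding $\phi_0^k$ in the eigenfunctions $\phi_i$ gives
\[
(\lambda_1-\lambda_0)(1-b_k^2)\le\mathcal E(\phi_0^k)-\lambda_0\le\lambda_0^k+\varepsilon_k-\lambda_0\longrightarrow0 .
\]
Therefore $\|\phi_0^k-\phi_0\|_2^2=2-2b_k\to0$.
\end{proof}

\end{document}
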